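\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CountM}[1]{\texttt{Count}$_M$[#1]}
\newcommand{\Disc}{\texttt{Disc}$_p[\cA]$}
\DeclareMathOperator{\dev}{dev}

\title{Generalized Quasirandom Hypergraphs}
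\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung, Graham, and Wilson showed that the random graph is determined by finitely many subgraph
counts, and Lov\'asz and S\'os extended this to random graphs with finitely many hidden vertex
classes. A random $k$-uniform hypergraph can also have hidden colors on its pairs, triples, and
larger sets. Such models are the source of the many inequivalent notions of hypergraph
quasirandomness, and they approximate every large dense hypergraph.

We prove that each of these models is determined by finitely many subgraph counts. The size of the
subgraphs needed depends only on $k$ and the number of colors. More generally, every hypergraph
limit of finite connection rank is finitely forcible. We also show that an arbitrary hypergraph
limit is determined by the densities of the $k(k+3)/2$-partite hypergraphs.
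\end{abstract}

\section{Introduction}

The theory of quasirandomness asks when a few statistics guarantee that a large object behaves like
a random one. It started with Thomason~\cite{Tho} and with Chung, Graham, and Wilson~\cite{CGW}, who
showed that a graph with the same numbers of edges and four-cycles as $G(n,p)$ has asymptotically
the same number of copies of every fixed graph. Lov\'asz and S\'os~\cite{LSos} proved a
corresponding theorem for \emph{generalized random graphs}. Here the vertices fall into finitely
many classes and the probability of an edge depends on the classes of its ends. These are the
graphs by which the regularity lemma describes all others.

For hypergraphs, Chung and Graham~\cite{CG} and Kohayakawa, R\"odl, and Skokan~\cite{KRS} showed
that the binomial random hypergraph is determined by two subgraph counts. But one can also color the
pairs or triples at random and let the edges depend on these hidden colors. Lenz and
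Mubayi~\cite{LM} used constructions of this kind to determine the poset of implications between
quasirandom properties, and Towsner~\cite{Tow} extended their poset to a larger family. In the
hypergraph regularity lemma~\cite{Gow,RS}, hidden colors on sets of all sizes take the place of
vertex classes. This leads to the following problem.

\begin{problem}\label{prob:main}
Which random hypergraphs with finitely many hidden colors are determined by finitely many subgraph
counts?
\end{problem}

Our main result is that all of them are.

Fix $k\ge2$. A \emph{$k$-graph} is a $k$-uniform hypergraph. For $k$-graphs $F$ and $H$, let
$t(F,H)$ be the number of labeled copies of $F$ in $H$ divided by $|V(H)|^{|V(F)|}$. Throughout,
$\cH=\{H_n\}_{n\to\infty}$ is a sequence of $k$-graphs with $|V(H_n)|\to\infty$. It is
\emph{convergent} if $t(F,\cH)=\lim t(F,H_n)$ exists for every $F$.

\begin{definition}
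A \emph{model} $M$ with $q$ colors consists of probability distributions $\mu_1,\dots,\mu_k$ on
$[q]$ and a rule, and it generates a random $k$-graph on any vertex set as follows. Every set $S$
with $1\le|S|\le k$ receives a color from $\mu_{|S|}$ and a uniformly random linear order of its
elements, all independently. The rule decides whether a $k$-set $e$ is an edge from the isomorphism
type of the colors and orders on the subsets of $e$. We write $t(F,M)$ for the probability that the
random $k$-graph on $V(F)$ contains every edge of $F$.
\end{definition}

By enlarging $q$, one can let the distribution of the color of $S$, and the probability that $e$ is
an edge, depend on the colors of their subsets. For $k=2$ the models are the generalized random
graphs. For $k\ge3$ they include the cyclic triangles of a random tournament~\cite{EH} and the
constructions $A_\ell(n,p)$ and $D(n,1/2)$ of~\cite{LM}. Each model $M$ gives the following
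properties of $\cH$.
\begin{itemize}
\item \CountM{$m$}: for every $k$-graph $F$ with at most $m$ vertices, $t(F,H_n)=t(F,M)+o(1)$.
\item \CountM{All}: for every $k$-graph $F$, $t(F,H_n)=t(F,M)+o(1)$.
\end{itemize}

\begin{thm}\label{thm:model}
For all $k$ and $q$ there is an $m$ such that \CountM{$m$} $\Rightarrow$ \CountM{All} for every
$k$-uniform model $M$ with $q$ colors.
\end{thm}

In the language of Lov\'asz and Szegedy~\cite{LSz}, every step hypergraphon is \emph{finitely
forcible}. The case $k=2$ is the theorem of Lov\'asz and S\'os, for which Grzesik, Kr\'al', and
Pikhurko~\cite{GKP} gave a quadratic bound on $m$. We know of no earlier general result for models
with colors on pairs or larger sets.

The proofs for graphs recover the hidden classes from rooted subgraph counts. For hypergraphs the
hidden colors cannot be recovered, even from the entire hypergraph. For example, let the edges be
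the triples that span an even number of edges of a random graph. Complementing the graph across any
cut leaves the hypergraph unchanged (see~\cite{CGcoh}). In higher uniformity there are such
ambiguities on several levels, and they interact.

Our second result needs no model in advance. Fix $2k-2$ labeled vertices. For $k$-graphs $F$ and
$F'$ containing them, let $FF'$ be the union of $F$ and $F'$ after their other vertices are made
disjoint. A convergent sequence $\cH$ has \emph{finite rank} if the matrix $(t(FF',\cH))_{F,F'}$
has finite rank. This is a connection matrix in the sense of Freedman, Lov\'asz, and
Schrijver~\cite{FLS}. Every sequence satisfying \CountM{All} has finite rank, since the matrix is a
Gram matrix of functions of the colors and orders on the subsets of the labeled set.

\begin{thm}\label{thm:rank}
Let $\cH$ be a convergent sequence of finite rank. There is an $m$ such that, for any sequence
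$\{H'_n\}$, if $t(F,H'_n)\to t(F,\cH)$ for all $F$ with at most $m$ vertices, then this holds for
all $F$.
\end{thm}

Both theorems use the next one, which has no finiteness assumption. A $k$-graph is
\emph{$r$-partite} if its vertices can be divided into $r$ parts so that every edge meets each part
at most once.

\begin{thm}\label{thm:partite}
Let $r=k(k+3)/2$. If two convergent sequences have the same limit density for every $r$-partite
$k$-graph, then they have the same limit density for every $k$-graph.
\end{thm}

A related fact for finite graphs is due to Dvo\v{r}\'ak~\cite{Dvo}: they are determined by the
numbers of homomorphisms from $2$-degenerate graphs.

Lastly, we return to the poset. For a family $\cA$ of proper subsets of $[k]$, the property \Disc{}
says that the edges have density $p$, up to an error $o(n^k)$, in every set of $k$-tuples that is
cut out by one condition on the coordinates in each $I\in\cA$. The expansion, clique discrepancy,
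and deviation properties of~\cite{LM} are all of this form~\cite{Tow}. Each such property is the
closure of the finitely forced classes that it contains.

\begin{cor}\label{cor:poset}
Let $\cH$ be a convergent sequence satisfying \Disc. For every $s$ and $\delta>0$ there are a model
$M$ and an integer $m$ such that $|t(F,M)-t(F,\cH)|\le\delta$ for all $F$ with at most $s$
vertices, and \CountM{$m$} implies both \CountM{All} and \Disc.
\end{cor}

We do not obtain an explicit bound on $m$. Constructions that use one global order of the vertices,
such as $B_{\vec\pi}(n,p)$ in~\cite{LM}, are not models in our sense and are not covered by
Theorem~\ref{thm:model}. We also do not know whether every limit of finite rank comes from a model,
although we prove this for its partite restrictions.

The paper is arranged as follows. Section~\ref{sec:limits} sets up hypergraph limits and two tools
for conditional expectations. Section~\ref{sec:partite} proves Theorem~\ref{thm:partite}.
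Section~\ref{sec:cert} is the main part of the argument. There we replace the hidden colors, one
level at a time, by labels that can be computed from rooted subgraph counts.
Section~\ref{sec:rank} treats finite rank, and Section~\ref{sec:forcing} deduces
Theorems~\ref{thm:model} and~\ref{thm:rank} and Corollary~\ref{cor:poset}. The appendix contains
the proof of a known lemma on deviation in the form that we need.

\section{Limits}\label{sec:limits}

\subsection{Systems}

\begin{definition}
A \emph{symmetric system} on a countably infinite vertex set consists of independent uniform
variables $\xi_S\in[0,1]$, one for each set $S$ with $1\le|S|\le k$, and the random $k$-graph $X$
with edge indicators $X_e=f((\xi_S)_{\emptyset\ne S\subseteq e})$. Here $f$ is a Borel
$\{0,1\}$-valued function that is invariant under the permutations of $e$.
\end{definition}

Let $t(F,X)=\E\prod_{e\in E(F)}X_e$. By inclusion/exclusion these numbers determine the law of $X$.
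We use the following theorem of Elek and Szegedy~\cite{ES}, which also follows from the
Aldous--Hoover theorem (see~\cite{Aus}).

\begin{thm}\label{thm:limit}
Every sequence of $k$-graphs has a convergent subsequence. For every convergent sequence $\cH$
there is a symmetric system $X$ with $t(F,X)=t(F,\cH)$ for all $F$.
\end{thm}

\begin{definition}
In an \emph{$r$-partite system} the vertex set is divided into $r$ infinite parts. A set is
\emph{transversal} if it meets each part at most once, and its \emph{type} is the set of parts that
it meets. There are independent variables $\xi_S$ for the transversal sets with $1\le|S|\le k$. For
each transversal $k$-set $e$, the indicator $X_e$ is a function of $(\xi_S)_{S\subseteq e}$. The
law of $\xi_S$ and this function depend only on the types. The system is \emph{finite} if each
$\xi_S$ has finitely many values, all of positive probability.
\end{definition}

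In a partite system, all $k$-graphs are taken inside the vertex set and have transversal edges. A
symmetric system has an \emph{$r$-partite restriction}, obtained by dividing the vertices into $r$
infinite parts and keeping only the transversal sets. The $r$-partite restriction of a model with
$q$ colors is a finite system in which each variable has at most $q\,k!$ values.

The rest of this section applies to both kinds of system. We always assume that there are enough
unused vertices, and in a partite system a vertex is replaced only by a vertex of the same part.
We treat $\xi_\emptyset$ as a constant.

For a vertex set $A$, let $\cB_A$ be the $\sigma$-algebra generated by the $\xi_S$ with
$S\subseteq A$. For disjoint sets $T$ and $W$, let
\[
 \cL(T,W)=\bigvee_{x\in T}\cB_{(T\setminus\{x\})\cup W}.
\]
This is generated by the $\xi_S$ with $S\subseteq T\cup W$ and $T\not\subseteq S$, and it is
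trivial when $T=\emptyset$. We often use the following consequence of independence. When a
$\cB_A$-measurable variable is conditioned on some of the $\xi_S$, those with $S\not\subseteq A$
can be added or removed freely.

If $\varphi$ is $\cB_{A\cup W}$-measurable and $A'$ is obtained by replacing some vertices of $A$,
then $\varphi(A')$ denotes the \emph{copy} of $\varphi$ obtained by making the same replacement in
the indices of the $\xi_S$. The set $W$, which stays fixed, is called the \emph{base}.

\subsection{Observables}

\begin{definition}
An \emph{observable} on a finite set $A$ is given by a finite set $B\supseteq A$ and a real function
$g$ of the $k$-graphs on $B$. Its value in a system is $\E[g(X[B])\mid\cB_A]$, and its \emph{size}
is $|B|$.
\end{definition}

Thus an observable is a linear combination of rooted subgraph densities, and the same observable
can be evaluated in different systems. It has the following properties.
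\begin{itemize}
\item[(O1)] Sums and products of observables on $A$ are observables on $A$. For products, take the
 two sets $B\setminus A$ to be disjoint. An observable on $A$ is an observable on every finite
 superset of $A$, and its conditional expectation given $\cB_{A'}$ is an observable on $A'$ for
 every $A'\subseteq A$.
\item[(O2)] The expectation of an observable of size $s$ is a fixed linear combination of densities
 of $k$-graphs with at most $s$ vertices.
\item[(O3)] An observable is almost surely a function of $X$. Indeed, it is the limit of the
 averages of $g$ over disjoint copies of $B\setminus A$.
\item[(O4)] In a finite system, any function of finitely many observables on $A$ agrees with an
 observable on $A$. This follows from (O1) and polynomial interpolation.
\end{itemize}

\subsection{Deviation}

Let $A$ be finite, let $I_1,\dots,I_h\subseteq A$, and let $W$ be a possibly infinite set disjoint
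from $A$. Put $\cJ=\bigvee_i\cB_{I_i\cup W}$. For $a\in A$ and $\eps\in\{0,1\}^h$, take copies
$a^\eps$ of $a$ such that $a^0=a$, and such that $a^\eps=a^{\eps'}$ exactly when $\eps_i=\eps'_i$
for all $i$ with $a\notin I_i$. Let $A^\eps=\{a^\eps:a\in A\}$. Note that $A^\eps\cap A\subseteq
I_i$ whenever $\eps_i=1$. For a bounded $\cB_{A\cup W}$-measurable $\varphi$, define
\[
 \dev(\varphi)=\E\prod_{\eps\in\{0,1\}^h}\varphi(A^\eps).
\]
If $\varphi$ is an observable, then $\dev(\varphi)$ is the expectation of an observable. When $A=T$
and the $I_i$ are the sets $T\setminus\{x\}$, we have $\cJ=\cL(T,W)$. In that case each $x\in T$
has one new copy, and we speak of the \emph{octahedron on $T$}.

The first lemma goes back to Chung and Graham~\cite{CG}; for general families
see~\cite{Tow,ACHPS}. We prove it in the appendix.

\begin{lemma}\label{lem:dev}
$\dev(\varphi)=0$ if and only if $\E[\varphi\mid\cJ]=0$.
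\end{lemma}

The second lemma says that conditioning on $\cJ$ can be carried out without looking at the hidden
variables. It is a version of the conditional independence argument in Hoover's representation
theorem (see~\cite{Kal,Aus}).

\begin{lemma}\label{lem:visible}
For each $a\in A$ let $N_a$ be an infinite set of new vertices, these sets being disjoint. Let $Z$
be a $\cB_{A\cup W}$-measurable sequence of real random variables. Let $\cG$ be generated by the
copies $Z(A')$ for which $A'$ replaces each $a\in A$ by a vertex of $\{a\}\cup N_a$ and
$A'\cap A\subseteq I_i$ for some $i$. Then $\E[\varphi\mid\cJ]=\E[\varphi\mid\cG]$ for every bounded
function $\varphi$ of $Z$.

In particular, if $\varphi$ is an observable, then $\E[\varphi\mid\cJ]$ is almost surely a function
of $X$.
\end{lemma}

\begin{proof}
Split each $N_a$ into infinite sets $N_a'$ and $N_a''$, and define $\cG'\subseteq\cG$ using only the
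$N_a'$. Relabeling the vertices shows that $\E[\varphi\mid\cG']$ and $\E[\varphi\mid\cG]$ have the
same $L^2$ norm, so they are equal. Put $\psi=\varphi-\E[\varphi\mid\cG']$ and
$W'=W\cup\bigcup_aN_a'$.

Form $\dev(\psi)$ with base $W'$, taking the new copies of $a$ in $N''_a$. For $\eps\ne0$, the copy
$\psi(A^\eps)$ is a function of copies $Z(A')$ with $A'\cap A\subseteq A^\eps\cap A$, so it is
$\cG$-measurable. Since $\E[\psi\mid\cG]=0$, we get $\dev(\psi)=0$. By Lemma~\ref{lem:dev},
$\E[\psi\mid\cJ']=0$, where $\cJ'=\bigvee_i\cB_{I_i\cup W'}$. As $\cG'\subseteq\cJ'$, this gives
$\E[\varphi\mid\cG']=\E[\varphi\mid\cJ']=\E[\varphi\mid\cJ]$. The last assertion follows from (O3).
\end{proof}

\section{Partite Counts}\label{sec:partite}

In this section we prove Theorem~\ref{thm:partite}. The idea is to generate the hypergraph one
level at a time, by rules that can be read off from partite densities.

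\begin{proof}[Proof of Theorem~\ref{thm:partite}]
By Theorem~\ref{thm:limit}, we may consider two symmetric systems with the same $r$-partite
densities. Fix a finite ordered vertex set $V$ with $|V|\ge k$. We show that $X[V]$ has the same
law in both.

Take disjoint infinite classes $N_{j,i}$ outside $V$, for $1\le i\le j\le k$. For $0\le j\le k$ let
$W_j$ be the union of the classes $N_{j',i}$ with $j'>j$, so that $W_k=\emptyset$. For a $j$-set
$T\subseteq V$, let $Z_j(T)$ be the array of all $X_e$ such that $e\subseteq T\cup W_j$ and $e$
meets each class at most once. Its entries are indexed using the order on $T$. In particular
$Z_k(e)=X_e$.

Let $j\ge1$, and write $\partial(T)=(Z_{j-1}(T\setminus\{x\}))_{x\in T}$. Apply
Lemma~\ref{lem:visible} to $Z_j(T)$ with the octahedron on $T$, the base $W_j$, and the classes
$N_{j,1},\dots,N_{j,j}$. Every copy $Z_j(T')$ appearing in the lemma is a subarray of some
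$Z_{j-1}(T\setminus\{x\})$. Hence the conditional law of $Z_j(T)$ given $\cL(T,W_j)$ is a function
$\kappa_j(\partial(T))$, and $\kappa_j$ can be taken to be the same for all $T$.

Let $\cM$ be generated by the $\xi_S$ with $S\subseteq V\cup W_{j-1}$ and $|S\cap V|<j$. All the
arrays $Z_{j-1}(\cdot)$ are $\cM$-measurable. Apart from the generators of $\cM$, the array
$Z_j(T)$ depends only on variables $\xi_S$ with $S\cap V=T$. Therefore
\begin{equation}\label{eq:kernel}
 \text{given $\cM$, the arrays $Z_j(T)$ are independent, with laws $\kappa_j(\partial(T))$.}
\end{equation}
It follows that $\kappa_j$ is also the conditional law of $Z_j(T)$ given $\partial(T)$.

The pair $(Z_j(T),\partial(T))$ involves only $k$-sets in $T\cup W_0$ that meet each class at most
once. Giving each vertex of $T$ its own part, we see that these form an $r$-partite $k$-graph,
since $k+k(k+1)/2=r$. So this pair has the same law in the two systems, and the same $\kappa_j$
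serves for both. Likewise $Z_0(\emptyset)$ has the same law in both. By \eqref{eq:kernel} and
induction on $j$, the family $(Z_j(T))_{T\in\binom Vj}$ has the same law in both systems. For $j=k$
this family is $X[V]$.
\end{proof}

\section{Certificates}\label{sec:cert}

Our goal in this section is the following partite form of Theorem~\ref{thm:model}.

\begin{prop}\label{prop:forcing}
For all $k$, $r\ge k$, and $Q$ there is an $m$ with the following property. Let $X$ be a finite
$r$-partite system in which each variable has at most $Q$ values. Every $r$-partite system that has
the same densities as $X$ on at most $m$ vertices has the same law as $X$.
\end{prop}

We fix a bounded set of extra vertices, called roots. By reweighting the variables that involve the
roots, we will make a substitute for the hidden colors visible without changing the law of the
hypergraph on the other vertices. Different parts will need different weights, and this is the
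reason for passing to partite systems.

\subsection{Counting}

Choose one vertex from each part and identify these vertices with $[r]$.

\begin{definition}
A \emph{certificate} consists of a finite set $U$ of \emph{roots} disjoint from $[r]$, and the
following data for each $T\subseteq[r]$ with $|T|\le k$.
\begin{itemize}
\item A finite set $\Lambda_T$ of labels. A \emph{labeling} $c$ chooses a label $c_T\in\Lambda_T$
 for every $T$.
\item For each labeling $c$, an observable $\omega_T(c)$ on $T\cup U$ and a real number $p_T(c)$,
 both depending only on $(c_S)_{S\subseteq T}$.
\end{itemize}
For $|T|=k$ we require $\Lambda_T=\{0,1\}$ and $\omega_T(c)=\one[X_T=c_T]$. Let
$\Pi_T(c)=\prod_{S\subsetneq T}\omega_S(c)$, and let $\bar\omega_T(c)$ be the sum of $\omega_T(c)$
over all choices of the label $c_T$. A system \emph{satisfies} the certificate if, for all $T$ and
$c$,
\begin{align}
 \E\big[(\omega_T(c)-p_T(c))\,\Pi_T(c)\ \big|\ \cL(T,U)\big]&=0,\tag{C1}\\
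 \E\big[(\bar\omega_T(c)-1)\,\Pi_T(c)\ \big|\ \cL(T,U)\vee\cB_T\big]&=0.\tag{C2}
\end{align}
\end{definition}

Condition (C1) says that, after reweighting, the label of $T$ behaves like a fresh random color.
Condition (C2) says that the reweighting does not affect the variables away from the roots.

\begin{lemma}\label{lem:counting}
Two $r$-partite systems that satisfy the same certificate have the same law.
\end{lemma}

\begin{proof}
Let $F$ be a $k$-graph with at least one edge, with vertices outside $U$. Let $\cK$ be the family
of all subsets of edges of $F$. For $T\in\cK$, define $\Lambda_T$, $\omega_T$, and $p_T$ by copying
the data of the type of $T$, keeping $U$ fixed. We show that
\begin{equation}\label{eq:count}
 t(F,X)=\sum_c\prod_{T\in\cK}p_T(c),
\end{equation}
where $c$ runs over the labelings of $\cK$ that give every edge the label $1$.

For a family $\cK'\subseteq\cK$ that is closed under subsets and contains no $k$-set, put
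\[
 \Phi(\cK')=\sum_{c}\E\Big[\prod_{e\in E(F)}X_e\prod_{T\in\cK'}\omega_T(c)\Big],
\]
where $c$ runs over the labelings of $\cK'$. Let $T$ be maximal in $\cK'$. Then
$\Phi(\cK')-\Phi(\cK'\setminus\{T\})$ is a sum of terms
$\E[(\bar\omega_T(c)-1)\Pi_T(c)R]$, where $R$ does not depend on any $\xi_S$ with
$T\subsetneq S\subseteq T\cup U$. These terms vanish by (C2). So $\Phi(\cK')$ does not depend on
$\cK'$, and
\[
 t(F,X)=\sum_c\E\prod_{T\in\cK}\omega_T(c),
\]
with $c$ as in \eqref{eq:count}.

Now fix $c$ and take a maximal $T\in\cK$. The other factors do not depend on any $\xi_S$ with
$T\subseteq S$, and they include $\Pi_T(c)$. By (C1) we may replace $\omega_T(c)$ by $p_T(c)$.
Removing $T$ from $\cK$ and repeating gives \eqref{eq:count}.
\end{proof}

\subsection{Separation}

For the rest of Section~\ref{sec:cert}, $X$ is a finite $r$-partite system in which each variable
has at most $Q$ values. Given a root set $U$ and a set $T\subseteq[r]$, write
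\[
 \rho_T=(\xi_S:T\subsetneq S\subseteq T\cup U)\qquad\text{and}\qquad \zeta_T=(\xi_T,\rho_T).
\]
The $\sigma$-algebra $\cL(T,U)$ is generated by the $\zeta_S$ with $S\subsetneq T$. Let $\cN_T$ be
generated by all variables $\xi_S$ of the system with $T\not\subseteq S$. It is independent of
$\zeta_T$.

\begin{definition}
Let $L$ be an atom of $\cL(T,U)$. Two values $z,z'$ of $\zeta_T$ are \emph{equivalent over $L$},
written $z\approx_Lz'$, if the joint law of $X$ and $(\xi_S)_{T\not\subseteq S}$ is the same given
$L\cap\{\zeta_T=z\}$ as it is given $L\cap\{\zeta_T=z'\}$.
\end{definition}

We record an immediate consequence.
\begin{itemize}
\item[($*$)] Let $z\approx_Lz'$, and let $E\in\cN_T$ be a subevent of $L$ with positive
 probability. Then any function of $X$ has the same law given $E\cap\{\zeta_T=z\}$ as it has given
 $E\cap\{\zeta_T=z'\}$.
\end{itemize}

The next lemma shows that inequivalent values can be told apart with the help of new roots. It is
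important that the observable does not see the new variables containing $T$.

\begin{lemma}\label{lem:separate}
Suppose $z\not\approx_Lz'$, and let $T'$ consist of one new copy of each vertex of $T$. There are
an atom $L'\subseteq L$ of $\cL(T,U\cup T')$ and an observable $\sigma$ on $T\cup U\cup T'$ with
the following property. On $L'$, the observable $\sigma$ is a function of $\zeta_T$, and it takes
different values at $z$ and $z'$. The size of $\sigma$ is bounded in terms of $k$, $r$, $Q$, and
$|U|$.
\end{lemma}

\begin{proof}
Since $z\not\approx_Lz'$, there are a finite set $B$ disjoint from $T\cup U$ and the indicator $G$
of an outcome of $X[T\cup U\cup B]$ such that
\begin{equation}\label{eq:witness}
 \E[G\mid\cN_T,\ \zeta_T=z]-\E[G\mid\cN_T,\ \zeta_T=z']
\end{equation}
is not identically zero on $L$.

We first bound $|B|$. There are only finitely many choices for the value sets, the functions
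defining the $X_e$, the parts of the roots, and $T,L,z,z'$. Fix these. Each value of
\eqref{eq:witness} on $L$, for each $B$ and $G$, is then a polynomial in the probabilities of the
values of the variables. By Hilbert's basis theorem, finitely many of these polynomials generate
the same ideal as all of them. So $B$ can be chosen of bounded size.

Now put
\[
 u=\one_L\cdot\left(\frac{\one[\zeta_T=z]}{\Prob[\zeta_T=z]}
   -\frac{\one[\zeta_T=z']}{\Prob[\zeta_T=z']}\right).
\]
Then $\E[Gu\mid\cL(T,U\cup B)]$ is $\one_L$ times \eqref{eq:witness}, which is nonzero. Form the
octahedron on $T$ with new vertices $T'$ and base $U\cup B$, and define
\[
 \sigma=\E\Big[\prod_\eps G(T^\eps)\ \Big|\ \cB_{T\cup U\cup T'}\Big].
\]
This is an observable of bounded size. It depends only on variables $\xi_S$ with
$S\subseteq T^\eps\cup U$ for some $\eps$, and the only ones of these with $T\subseteq S$ are those
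in $\zeta_T$. So $\sigma=\sigma(\zeta_T,\tau)$, where $\tau$ lists the generators of
$\cL(T,U\cup T')$. For $\eps\neq0$, the copy $u(T^\eps)$ is a function of $\tau$. By
Lemma~\ref{lem:dev},
\[
 0\ne\dev(Gu)=\E\Big[\sigma\prod_\eps u(T^\eps)\Big]
 =\E\Big[\one_L\cdot\big(\sigma(z,\tau)-\sigma(z',\tau)\big)\prod_{\eps\ne0}u(T^\eps)\Big].
\]
Hence $\sigma(z,\tau)\ne\sigma(z',\tau)$ for some value of $\tau$ compatible with $L$. This value
defines $L'$.
\end{proof}

\subsection{Construction}

\begin{lemma}\label{lem:construct}
The system $X$ satisfies a certificate whose observables have size bounded in terms of $k$, $r$,
and $Q$.
\end{lemma}

\begin{proof}
We start from a certificate that is allowed to read the hidden variables, and we withdraw this
permission from one set at a time.

Let $\cD$ be a family of subsets of $[r]$ of size less than $k$ that is closed under subsets. A
\emph{$\cD$-certificate} is defined like a certificate, except for the sets $S\in\cD$. For such an
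$S$, the labels are the values of $\xi_S$, there is a chosen value $P_S$ of $\rho_S$ called its
\emph{pattern}, and
\begin{equation}\label{eq:hidden}
 \omega_S(c)=\frac{\one[\xi_S=c_S,\ \rho_S=P_S]}{\Prob[\rho_S=P_S]}.
\end{equation}
We require that (C1) and (C2) hold in $X$ for every set outside $\cD$.

If $\cD$ contains all sets of size less than $k$, then a $\cD$-certificate exists. Take
$U=\emptyset$, and for $|e|=k$ let $p_e(c)$ be the probability that $X_e=c_e$ given that
$\xi_S=c_S$ for all $S\subsetneq e$. It now suffices to turn a $\cD$-certificate into a
$(\cD\setminus\{T\})$-certificate, where $T$ is maximal in $\cD$.

\medskip\noindent\textbf{New roots.}
For a labeling $c$, let $L_c$ be the event that $\zeta_S=(c_S,P_S)$ for all $S\subsetneq T$. It is
an atom of $\cL(T,U)$. Apply Lemma~\ref{lem:separate} to each atom $L_c$ and each pair of values
that are inequivalent over it, using a different set $T'$ each time. Let $U^*$ be the union of $U$
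and all these sets $T'$. The symbols $\rho_S$ and $\zeta_S$ continue to refer to $U$, and
$\rho^*_S$ refers to $U^*$.

Beyond what is fixed by $L_c$, each atom $L'$ given by the lemma prescribes only variables whose
index meets its own set $T'$, lies in $T\cup U\cup T'$, and meets $T$ in a proper subset $S$. These
variables are coordinates of $\rho_S^*$, and different applications of the lemma concern different
variables. So we can extend the patterns $P_S$, for $S\in\cD\setminus\{T\}$, to values $P_S^*$ of
$\rho^*_S$ that agree with all these prescriptions. Use the extended patterns in
\eqref{eq:hidden}.

Let $L_c^*\subseteq L_c$ be the event that $\xi_S=c_S$ and $\rho^*_S=P^*_S$ for all $S\subsetneq T$.
It is an atom of $\cL(T,U^*)$. On $L_c^*$, the observables obtained for $L_c$ are functions of
$\zeta_T$ that together distinguish any two inequivalent values. By (O4) we have the following.
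\begin{itemize}
\item[($**$)] Every function of $\zeta_T$ that is constant on the classes of $\approx_{L_c}$ agrees
 on $L_c^*$ with an observable on $T\cup U^*$.
\end{itemize}

\medskip\noindent\textbf{New weights.}
Fix the labels $c_S$ for $S\subsetneq T$, and write $\approx$ for $\approx_{L_c}$. Call a value $z$
of $\zeta_T$ \emph{accepted} if $z\approx(b,P_T)$ for some value $b$ of $\xi_T$. In that case let
$\beta(z)$ be the first such $b$ in a fixed order. Put
\[
 \alpha(b)=\Prob[\zeta_T\text{ is accepted}\mid\xi_T=b].
\]
This is positive, because $(b,P_T)$ is accepted.

\begin{claim}
If $(b,\rho)\approx(b',\rho')$, then $\alpha(b)=\alpha(b')$.
\end{claim}

\begin{proof}
By ($**$) there is an observable $G$ that equals $\one[\zeta_T\text{ is accepted}]$ on $L_c^*$. The
variable $\E[G\mid\cL(T,U^*)\vee\cB_T]$ equals $\alpha(\xi_T)$ on $L_c^*$. It is a function of $X$
by Lemma~\ref{lem:visible}. Now apply ($*$) with $E=L_c^*$.
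\end{proof}

Keep the label set $\Lambda_T$. By the claim and ($**$), for each $c_T\in\Lambda_T$ we can choose
an observable $\omega_T(c)$ on $T\cup U^*$ such that
\begin{equation}\label{eq:new}
 \omega_T(c)=\frac{\one[\zeta_T\text{ is accepted and }\beta(\zeta_T)=c_T]}{\alpha(\xi_T)}
 \qquad\text{on }L_c^*.
\end{equation}
Let $p_T(c)=\E[\omega_T(c)\mid L_c^*]$. The data for sets outside $\cD$ are left unchanged.

\medskip\noindent\textbf{Verification.}
The new product $\Pi_T(c)$ is a constant multiple of the indicator of $L_c^*$. So (C1) holds for
$T$ by the choice of $p_T(c)$, and (C2) holds for $T$ by the definition of $\alpha$.

Now let $J\notin\cD$, and fix $c$ and one of the two conditions for $J$. Let $\cJ$ be the
$\sigma$-algebra in that condition, formed with $U$. Let $G$ be the observable obtained from the
integrand by deleting the factors $\omega_S(c)$ with $S\in\cD$, and put $g=\E[G\mid\cJ]$. Since $G$
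is $\cB_{J\cup U}$-measurable, $g$ is unchanged if $\cJ$ is formed with $U^*$ instead. The deleted
factors are measurable with respect to the $\sigma$-algebra on which we condition, both before and
after the change. So in both cases the condition says that $g=0$ almost surely on the event that
these factors are all nonzero.

If $T\not\subseteq J$, this event has only become smaller, and the condition still holds. Suppose
that $T\subsetneq J$. Let $E$ be the event that $\zeta_S=(c_S,P_S)$ for all
$S\in\cD\setminus\{T\}$ with $S\subseteq J$. Then $E\subseteq L_c$, and $E\in\cN_T$ because $T$ is
maximal in $\cD$. The old condition says that
\[
 g=0\quad\text{almost surely on }E\cap\{\zeta_T=(c_T,P_T)\}.
\]
By Lemma~\ref{lem:visible}, $g$ is a function of $X$. So by ($*$),
\[
 g=0\quad\text{almost surely on }E\cap\{\zeta_T\approx_{L_c}(c_T,P_T)\}.
\]
If the new factors are all nonzero, then $E$ and $L_c^*$ hold, and \eqref{eq:new} gives
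$\zeta_T\approx_{L_c}(c_T,P_T)$. Hence the new condition holds.

\medskip
After at most $2^r$ steps, $\cD$ is empty and we have a certificate. In each step the number of
values of $\zeta_T$ and the number of labelings are bounded in terms of $k,r,Q$, and $|U|$. Hence
so are the number of new roots and the degrees of the polynomials used in ($**$). Together with the
bound in Lemma~\ref{lem:separate}, this bounds the sizes of all the observables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forcing}]
Take the certificate from Lemma~\ref{lem:construct}. By Lemma~\ref{lem:dev}, each instance of (C1)
or (C2) is equivalent, in any $r$-partite system, to the vanishing of the expectation of a fixed
observable of bounded size. Let $m$ bound these sizes. By (O2), a system with the same densities as
$X$ on at most $m$ vertices satisfies the certificate. Lemma~\ref{lem:counting} completes the
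proof.
\end{proof}

\section{Finite Rank}\label{sec:rank}

In this section we show that finite rank produces finitely many hidden colors on every partite
restriction. For graphs, finite connection rank is known to characterize step functions
(see~\cite{Lov}).

\begin{prop}\label{prop:rank}
Let $X$ be an $r$-partite system whose variables are uniform on $[0,1]$. Suppose that for every set
$A$ with $|A|\le2k-2$, the observables on $A$ span a finite-dimensional space. Then $X$ has the
same law as a finite $r$-partite system.
\end{prop}

The hypothesis depends only on the law of $X$, since inner products of observables are linear
combinations of densities. It implies that each observable on $A$ takes finitely many values, as
its powers are linearly dependent.

Let $\cD$ be a family of types of size less than $k$ that is closed under subsets and contains
$\emptyset$. Call the system \emph{$\cD$-labeled} if the following hold, with all functions
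depending only on types.
\begin{itemize}
\item Each set $S$ with type in $\cD$ has a label from a countable set. The label is a function of
 $\xi_S$ and the labels of the proper subsets of $S$.
\item Each $X_e$ is a function of the labels of those subsets of $e$ that have labels, and of the
 variables $\xi_S$ of the other subsets.
\end{itemize}

\begin{lemma}\label{lem:reduce}
Let $X$ be as in Proposition~\ref{prop:rank} and $\cD$-labeled. Let $I$ be a minimal type outside
$\cD$, with $|I|<k$. For each value $\ell$ of the labels of the proper subsets of a set of type
$I$, there is a measurable map $\pi_\ell:[0,1]\to[0,1]$ with countable range, such that replacing
$\xi_T$ by $\pi_\ell(\xi_T)$ for all $T$ of type $I$ does not change the law of $X$.

If the labeling extends to all types of size less than $k$, then each $\pi_\ell$ can be chosen with
finite range.
\end{lemma}

\begin{proof}
Fix $T$ of type $I$ and a value $\ell$ of positive probability. Fixing $\ell$ and $\xi_T=z$ turns
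each $X_e$ with $e\supseteq T$ into a function of the $\xi_S$ with $S\subseteq e$ and
$S\not\subseteq T$. The \emph{slice} $s(z)$ is the list of these functions, one for each type of
$e$. We measure distances between slices in $L^1$. Call $z$ \emph{essential} if, for every
$\delta>0$, the set of $z'$ with $\|s(z)-s(z')\|<\delta$ has positive measure. Almost every $z$ is
essential, because $L^1$ is separable.

For a function $G$ of $X[T\cup B]$, where $B$ is finite and disjoint from $T$, let $a_G(z)$ be
obtained by fixing $\ell$ and $\xi_T=z$ and averaging over the $\xi_S$ with $S\supsetneq T$. This
is an $\cL(T,B)$-measurable variable, and as an element of $L^1$ it depends continuously on $s(z)$.
Call two essential points $z,z'$ \emph{equivalent} if $a_G(z)=a_G(z')$ for all $G$.

\begin{claim}
There are $G_1,\dots,G_h$ and $\delta>0$ such that essential points $z,z'$ are equivalent whenever
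$\|a_{G_i}(z)-a_{G_i}(z')\|_1<\delta$ for all $i$.
\end{claim}

\begin{proof}
Form the octahedron on $T$ with new vertices $T'$ and base $B$, and let
$\sigma_G=\E[\prod_\eps G(T^\eps)\mid\cB_{T\cup T'}]$. This is an observable on at most $2k-2$
vertices. With positive probability, the proper subsets of every $T^\eps$ have labels $\ell$. Given
this event, the variables $z_\eps=\xi_{T^\eps}$ are independent and uniform, and $\sigma_G$ equals
\[
 \Gamma_G\big((z_\eps)_\eps\big)=\E\prod_\eps a_G(z_\eps)(T^\eps).
\]
So $\Gamma_G$ lies in a finite set for almost all arguments. As $\Gamma_G$ is continuous in the
slices, it lies in this set for all essential arguments, including repeated ones. In the same way,
every linear relation among the $\sigma_G$ holds among the $\Gamma_G$ for all essential arguments.

Choose $G_1,\dots,G_h$ so that the $\sigma_{G_i}$ span all the $\sigma_G$. The number
$d_G=\dev(a_G(z)-a_G(z'))$ is a fixed signed sum of values of $\Gamma_G$ with arguments in
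$\{z,z'\}$. So each $d_{G_i}$ lies in a finite set, and each $d_G$ is a linear combination of the
$d_{G_i}$. Also $|d_{G_i}|=O(\|a_{G_i}(z)-a_{G_i}(z')\|_1)$. For small $\delta$, therefore, all the
$d_{G_i}$ vanish, and so does every $d_G$. By Lemma~\ref{lem:dev}, $a_G(z)=a_G(z')$ for every $G$.
\end{proof}

By the claim, an essential point is equivalent to all essential points with nearby slices. So every
class has positive measure, and there are countably many classes. Let $\pi_\ell$ send each class to
one of its points, and send the remaining null set to any one of these points.

To see that the law is unchanged, let $G$ be a function of finitely many edges. Condition on the
labels of all sets whose type is a proper subset of $I$, and on the values $z_T=\xi_T$ for all $T$
of type $I$. The conditional expectation of $G$ is a function $\Phi((z_T)_T)$. It is continuous in
the slices, because an edge contains at most one set of type $I$. Replacing one $z_T$ by an
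equivalent point leaves $\Phi$ unchanged for almost all values of the other arguments, by the
definition of equivalence. By continuity it does so for all essential values of the other
arguments. Thus $\Phi$ depends only on the classes of its essential arguments, and applying the
maps $\pi_\ell$ preserves $\E G$.

Finally, suppose that the labeling extends to all types of size less than $k$. Then $a_{G_i}(z)$ is
a function of the labels of the sets that do not contain $T$ and of the $X_e$ with
$T\not\subseteq e$, all taken inside a fixed finite set. These data do not depend on $z$, and they
take countably many values. Uniformly bounded functions on a countable probability space form a
totally bounded subset of $L^1$. So the claim shows that there are finitely many classes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Every system is $\{\emptyset\}$-labeled. Apply Lemma~\ref{lem:reduce} to the types of size
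$1,\dots,k-1$ in order of increasing size, each time taking $\pi_\ell(\xi_T)$ as the label of $T$.
Now all types of size less than $k$ have countable labels.

Go through these types a second time in the same order, again taking $\pi_\ell(\xi_T)$ as the new
label. The old label of $T$, computed after the replacement, is a function of the new label and the
lower labels. So the labeling of the higher types survives each step, and the second part of the
lemma applies. By induction on the size of the type, all labels now take finitely many values.

Lastly, replace $X_e$ by $\one[\xi_e\le w]$, where $w$ is the probability that $X_e=1$ given the
labels of the proper subsets of $e$. The law is unchanged. The hypergraph now depends only on which
cell of a finite partition of $[0,1]$ contains each $\xi_S$, so it comes from a finite system.
\end{proof}

\section{Forcing}\label{sec:forcing}

We now combine the previous sections. Let $r=k(k+3)/2$.

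\begin{proof}[Proof of Theorem~\ref{thm:model}]
Take $m$ from Proposition~\ref{prop:forcing} with $Q=q\,k!$, and let $\cH$ satisfy \CountM{$m$}.
Let $X'$ be the limit of a convergent subsequence of $\cH$. The $r$-partite restriction of $M$ is a
finite system, and it agrees with the $r$-partite restriction of $X'$ on at most $m$ vertices. By
Proposition~\ref{prop:forcing}, $t(F,X')=t(F,M)$ for every $r$-partite $F$. Random $k$-graphs
generated by $M$ converge almost surely with limit densities $t(F,M)$, by Azuma's inequality. So
Theorem~\ref{thm:partite} gives $t(F,X')=t(F,M)$ for every $F$. Since this holds for every
convergent subsequence, $\cH$ satisfies \CountM{All}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $X$ be the limit of $\cH$, and let $A$ be the set of labeled vertices. The matrix
$(t(FF',\cH))$ is the Gram matrix of the variables $\E[\prod_{e\in E(F)}X_e\mid\cB_A]$, which span
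the observables on $A$. So the $r$-partite restriction of $X$ satisfies the hypothesis of
Proposition~\ref{prop:rank}, and it has the law of a finite system. Now apply
Proposition~\ref{prop:forcing} and Theorem~\ref{thm:partite} as in the previous proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poset}]
Identify a $k$-set $e$ with $[k]$, and let $\cJ=\bigvee_{I\in\cA}\cB_I$. By~\cite{Tow,ACHPS}, a
sequence with limit $X$ satisfies \Disc{} if and only if $\dev(X_e-p)=0$, where the deviation is
formed with the sets of $\cA$. By Lemma~\ref{lem:dev}, this means that $\E[X_e\mid\cJ]=p$.

Let $X$ be the limit of $\cH$, and let $w$ be the probability that $X_e=1$ given
$(\xi_S)_{S\subsetneq e}$. Cut $[0,1]$ into $2^N$ equal intervals, and let $w_N$ be the average of
$w$ over the cells of the resulting grid. Let $M$ be the model in which the colors of the sets of
size less than $k$ are these intervals, and in which $e$ is an edge with probability $w_N$.
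Averaging over the grid commutes with conditioning on $\cJ$, so $\E[w_N\mid\cJ]=p$. Hence
\CountM{All} implies \Disc. Moreover,
\[
 |t(F,M)-t(F,X)|\le|E(F)|\cdot\|w_N-w\|_1,
\]
which tends to zero as $N\to\infty$. Choose $N$ large and take $m$ from Theorem~\ref{thm:model}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHPS} E.~Aigner-Horev, D.~Conlon, H.~H\`an, Y.~Person, and M.~Schacht.
Quasirandomness in hypergraphs. \emph{Electron. J. Combin.}, 25(3):Paper 3.34, 2018.

\bibitem{Aus} T.~Austin. On exchangeable random variables and the statistics of large graphs and
hypergraphs. \emph{Probab. Surv.}, 5:80--145, 2008.

\bibitem{CG} F.~R.~K. Chung and R.~L. Graham. Quasi-random hypergraphs.
\emph{Random Structures Algorithms}, 1:105--124, 1990.

\bibitem{CGcoh} F.~R.~K. Chung and R.~L. Graham. Cohomological aspects of hypergraphs.
\emph{Trans. Amer. Math. Soc.}, 334:365--388, 1992.

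\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson. Quasi-random graphs.
\emph{Combinatorica}, 9:345--362, 1989.

\bibitem{Dvo} Z.~Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms.
\emph{J. Graph Theory}, 64:330--342, 2010.

\bibitem{ES} G.~Elek and B.~Szegedy. A measure-theoretic approach to the theory of dense
hypergraphs. \emph{Adv. Math.}, 231:1731--1772, 2012.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. On Ramsey like theorems. Problems and results. In
\emph{Combinatorics (Oxford, 1972)}, pages 123--140, 1972.

\bibitem{FLS} M.~Freedman, L.~Lov\'asz, and A.~Schrijver. Reflection positivity, rank connectivity,
and homomorphism of graphs. \emph{J. Amer. Math. Soc.}, 20:37--51, 2007.

\bibitem{Gow} W.~T. Gowers. Hypergraph regularity and the multidimensional Szemer\'edi theorem.
\emph{Ann. of Math.}, 166:897--946, 2007.

\bibitem{GKP} A.~Grzesik, D.~Kr\'al', and O.~Pikhurko. Forcing generalised quasirandom graphs
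efficiently. \emph{Combin. Probab. Comput.}, 33:16--31, 2024.

\bibitem{Kal} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}.
Springer, 2005.

\bibitem{KRS} Y.~Kohayakawa, V.~R\"odl, and J.~Skokan. Hypergraphs, quasi-randomness, and conditions
for regularity. \emph{J. Combin. Theory Ser. A}, 97:307--352, 2002.

\bibitem{LM} J.~Lenz and D.~Mubayi. The poset of hypergraph quasirandomness.
\emph{Random Structures Algorithms}, 46:762--800, 2015.

\bibitem{Lov} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society,
2012.

\bibitem{LSos} L.~Lov\'asz and V.~T. S\'os. Generalized quasirandom graphs.
\emph{J. Combin. Theory Ser. B}, 98:146--163, 2008.

\bibitem{LSz} L.~Lov\'asz and B.~Szegedy. Finitely forcible graphons.
\emph{J. Combin. Theory Ser. B}, 101:269--301, 2011.

\bibitem{RS} V.~R\"odl and J.~Skokan. Regularity lemma for $k$-uniform hypergraphs.
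\emph{Random Structures Algorithms}, 25:1--42, 2004.

\bibitem{Tho} A.~Thomason. Pseudorandom graphs. In \emph{Random Graphs '85}, pages 307--331.
North-Holland, 1987.

\bibitem{Tow} H.~Towsner. $\sigma$-algebras for quasirandom hypergraphs.
\emph{Random Structures Algorithms}, 50:114--139, 2017.

\end{thebibliography}

\appendix

\section{Deviation}

Lemma~\ref{lem:dev} is usually stated for the edge indicator, while we apply it to arbitrary
bounded variables and with a base. The standard proof covers this case, and we include it here.

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
Suppose that $\E[\varphi\mid\cJ]=0$. For $\eps\ne0$, the set $A^\eps\cap A$ lies in some $I_i$. So
$\prod_{\eps\ne0}\varphi(A^\eps)$ is measurable with respect to $\cJ$ together with the $\xi_S$ for
which $S\not\subseteq A\cup W$. The conditional expectation of $\varphi$ given all of these is
zero. Hence $\dev(\varphi)=0$.

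Conversely, let $u_i$ be $\cB_{I_i\cup W}$-measurable with $|u_i|\le1$, for $1\le i\le h$. For
$0\le i\le h$, let $C_i$ be the set of $\eps\in\{0,1\}^h$ that vanish after coordinate $i$, and put
\[
 q_i=\E\prod_{\eps\in C_i}\Big(\varphi\prod_{j>i}u_j\Big)(A^\eps).
\]
Then $q_0=\E[\varphi\,u_1\cdots u_h]$ and $q_h=\dev(\varphi)$. For $i\ge1$, let $D$ consist of $W$
and the vertices $a^\eps$ with $a\in I_i$ and $\eps\in C_{i-1}$. The copies of $u_i$ in $q_{i-1}$
are $\cB_D$-measurable. Let $\psi$ be the product of the other factors in $q_{i-1}$. By the
Cauchy--Schwarz inequality,
\[
 q_{i-1}^2\le\E\big[\E[\psi\mid\cB_D]^2\big]=\E[\psi\psi'],
\]
where $\psi'$ is the copy of $\psi$ in which all vertices outside $D$ are replaced by new ones. This
replacement amounts to setting $\eps_i=1$, so $\E[\psi\psi']=q_i$.

Therefore $\dev(\varphi)=0$ implies that $\varphi$ is orthogonal to every product $u_1\cdots u_h$.
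These products span a dense subspace of $L^2(\cJ)$, so $\E[\varphi\mid\cJ]=0$.
\end{proof}

\end{document}
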